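# Limits on the Cooling Rate of Two-Dimensional Granular Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a dilute two-dimensional gas of inelastic disks cannot cool faster than $t^{-1}$, apart from a factor $\sqrt{\ln t}$. Inelastic collapse is resolved by merging disks, either below an arbitrarily small threshold or with an arbitrarily small probability. For volume fractions below $1/8$, the time integral of the energy per particle grows at least as $\sqrt{\ln t}$, uniformly in the system size and the restitution coefficient. A decay law $E\sim t^{-\theta}$ therefore requires $\theta\le1$. No closure, scaling form, or bound on the collision rate is assumed. The result includes ballistic aggregation, and shows that the exponents $\theta>1$ reported for that process at low density are transient.

PACS: 45.70.Mg, 47.70.Nd, 05.40.-a, 02.50.-r

---

A gas of inelastic particles that is left to itself passes through two regimes. While it remains uniform, the energy per particle obeys Haff's law, $E\sim t^{-2}$ [1]. Later, dense clusters and correlated flows develop [2–5], and cooling slows down to $E\sim t^{-\theta}$. Kinetic theory does not reach this second regime. In two dimensions, what is known about $\theta$ comes from simulations and scaling arguments, and we know of no published proof of a bound on it.

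Molecular dynamics simulations by Nie, Ben-Naim and Chen [6] gave $\theta=1$ for inelastic disks, whatever the restitution coefficient, and later simulations agree [7]. The same value follows from a scaling argument for ballistic aggregation [8], where colliding disks always merge. That argument gives the correct exponent in one dimension [9], but it has come to be regarded as wrong for dilute systems in two [10–12]. The Boltzmann equation for aggregation yields $\theta\approx1.14$, and $\theta=6/5$ when merging is rare [11]. Simulations of aggregation extrapolate to $\theta=1.13$ and $1.08$ at volume fractions $0.004$ and $0.08$ [7]. In this paper we prove that $\theta\le1$ for a family of particle systems ranging from nearly pure inelastic collisions to pure aggregation. For these systems, the law found in [6] is the fastest power law possible.

The physical mechanism is the persistence of long-wavelength momentum fluctuations, familiar from decaying turbulence [13] and from the mode-coupling theory of Brito and Ernst [4]. We make it rigorous with a test function adapted from the matching theorem of Ajtai, Komlós and Tusnády [14]. The conclusion is one-sided and time-averaged, like the coarsening bounds of Kohn and Otto [15]. The main new step is to control the momentum transferred in collisions, at any degree of clustering, by the kinetic energy alone.

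Consider $N$ disks of unit mass and radius $R$ in a periodic square of side $L=\sqrt N$. The volume fraction is $\alpha=\pi R^2$, and we assume $\alpha<1/8$, which includes the value $0.0707$ used in [6]. The initial state is thermal equilibrium: the centers ${\bf x}_i$ are uniform over nonoverlapping configurations, and the velocity components are independent standard Gaussians. Each center is then uniformly distributed. Given all the others, it is uniform on a region of area at least $(1-4\alpha)N$, so its conditional density is at most $\kappa/N$, with $\kappa=(1-4\alpha)^{-1}<2$.

A disk of mass $m$ has radius $R\sqrt m$. For a colliding pair, let $\mu=mm'/(m+m')$ be the reduced mass, ${\bf g}={\bf v}-{\bf v}'$ the relative velocity, and $\sigma=R(\sqrt m+\sqrt{m'})$ the contact distance. The disks receive impulses $\pm{\bf J}$, with

$$
{\bf J}=-(1+r)\,\mu\,({\bf g}\cdot{\bf n})\,{\bf n}\quad\text{(bounce)},\qquad {\bf J}=-\mu\,{\bf g}\quad\text{(merger)}. \tag{1}
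$$

Here ${\bf n}$ is the unit vector along the line of centers. The restitution coefficient $r\in[0,1]$ may depend on the collision in any way, so the elastic cutoff of [5,6] is allowed. In a merger, the pair is replaced by a single disk at its center of mass. If the new disk overlaps others, they merge at once, one pair at a time. Simultaneous collisions are also taken one at a time. In all cases momentum is conserved, energy does not increase, and $|{\bf J}|\le2\mu|{\bf g}|$.

Bounces alone can lead to inelastic collapse [3], so some regularization is needed. Merging and cutoffs on the distance between collisions are both established devices [16]. We fix $0<\epsilon\le1$ and treat two rules. Under the *threshold rule*, a colliding pair merges if

$$
|{\bf g}|\,\Delta t<\epsilon\,\sigma \tag{2}
$$

and bounces otherwise, where $\Delta t$ is the time since the latest collision of either disk (or since $t=0$). For small $\epsilon$, this is ordinary inelastic hard-disk dynamics except in near-contact collisions. Under the *random rule*, each colliding pair merges with probability $\epsilon$, independently of the past, and $\epsilon=1$ is ballistic aggregation.

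Both rules define the motion for all time. There are at most $N-1$ mergers. The threshold rule puts a positive minimum, in each realization, on the time between bounces of a disk. Under the random rule the mean number of collisions is at most $N/\epsilon$.

Let $E(t)$ be the total kinetic energy divided by $N$ and averaged over realizations, so that $E(0)=1$. The main result is the following. *There is a constant $c>0$, depending only on $\alpha$, such that under either rule*

$$
\int_0^t E(s)\,ds\;\ge\;c\,\epsilon\sqrt{\ln t}-1 \tag{3}
$$

*for every $N$, every restitution law, and every $t\ge1$.* Since $E\le1$, Fatou's lemma carries (3) over to the infinite-system energy $E_\infty(t)=\limsup_{N\to\infty}E(t)$. Therefore

$$
\limsup_{t\to\infty}\;t\sqrt{\ln t}\;E_\infty(t)\ge \frac{c\,\epsilon}{2}, \tag{4}
$$

which excludes every exponent $\theta>1$.

The proof rests on three estimates. Write $V=\sqrt{2E}$ for the rms velocity and $\langle\cdot\rangle$ for the average over realizations, and define

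$$
\begin{gathered}
Q(t)=\int_0^tE\,ds,\qquad {\cal L}(t)=\int_0^tV\,ds,\\
M(t)=\frac1N\Big\langle\sum_{\rm disks}m^2\Big\rangle,\qquad
\Pi(t)=\frac1N\Big\langle\sum_{\rm collisions}\sigma|{\bf J}|\Big\rangle .
\end{gathered}\tag{5}
$$

The last sum includes all bounces and mergers up to time $t$. Thus $Q$ and $\Pi$ measure the kinetic and the collisional transport of momentum, and $M$ is the mass-weighted mean disk mass. We shall show that

$$
2Q+2\Pi\ \ge\ \frac{1}{300}\sqrt{\ln(1/E)}-\frac16, \tag{6}
$$

$$
\sqrt M\ \le\ B\,(1+{\cal L}), \tag{7}
$$

$$
\Pi\ \le\ \frac{4Q+52RB\,(1+Q)}{\epsilon}, \tag{8}
$$

for $t\ge1$, where $B$ depends only on $\alpha$ and stays bounded as $\alpha\to0$.

These estimates imply (3). Indeed, (6) and (8) give

$$
\frac1{300}\sqrt{\ln(1/E)}\le\frac{(10+104RB)(1+Q)}{\epsilon}.
$$

If $Q\ge\sqrt t$, then (3) holds with any $c\le1$. Otherwise, since $E$ is nonincreasing, $E(t)\le Q/t<t^{-1/2}$. Then (3) follows with $c=[425\,(10+104RB)]^{-1}$.

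We begin with the momentum balance. Let ${\bf v}_i(t)$ be the velocity of the disk that contains the original particle $i$. Centers jump in mergers, so we follow instead the continuous tracers

$$
{\bf y}_i(t)={\bf x}_i+{\bf D}_i(t),\qquad {\bf D}_i(t)=\int_0^t{\bf v}_i\,ds .
$$

Write ${\bf y}_i={\bf X}+\boldsymbol\xi_i$ modulo the periods, where ${\bf X}$ is the center of the disk containing $i$. The offsets $\boldsymbol\xi_i$ vanish initially and change only in mergers.

Suppose that two disks merge at separation ${\bf e}={\bf X}'-{\bf X}$, where $|{\bf e}|\le\sigma<L/2$. Their offsets shift by $-m'{\bf e}/(m+m')$ and $m{\bf e}/(m+m')$, respectively. Hence the offsets within a disk always sum to zero, and a merger increases the sum of their squares by $\mu|{\bf e}|^2$. Induction over mergers gives

$$
\mu\sigma^2\le2R^2mm',\qquad \sum_{i\in\,\rm disk}|\boldsymbol\xi_i|^2\le R^2m^2, \tag{9}
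$$

where the first inequality is just $(\sqrt m+\sqrt{m'})^2\le2(m+m')$.

Let $f$ be a periodic Lipschitz function with $|\nabla f|\le1$, and put $F(t)=\sum_i v_{ix}(t)f({\bf y}_i(t))$. Between collisions, $|dF/dt|\le\sum_i|{\bf v}_i|^2$. In a collision, $F$ changes by $J_x(\bar f-\bar f')$, where $\bar f$ and $\bar f'$ are the means of $f$ over the tracers of the two disks. By (9), $|\bar f-f({\bf X})|\le R\sqrt m$, and therefore $|\bar f-\bar f'|\le2\sigma$. These bounds hold in every realization for all such $f$, so $f$ may depend on the initial state. If also $|f|\le f_{\max}$ for a constant $f_{\max}$, then $\langle|F(t)|\rangle\le Nf_{\max}V(t)$, and

$$
\frac{\langle F(0)\rangle}{N}\ \le\ 2Q(t)+2\Pi(t)+f_{\max}V(t). \tag{10}
$$

Next, we construct a function $f$ that makes the left side large. Following [14], we add bumps on successive scales, with signs matched to the initial fluctuations, and stop wherever the slope becomes too large. Take $\ell\ge3$ with $L/\ell$ an integer, and set

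$$
n=\lfloor\log_3\ell\rfloor,\qquad \eta=\frac1{5\sqrt n}.
$$

Divide the box into squares of side $\ell$, and cut each along the direction $(1,-1)$. These are the triangles of level $0$. Each triangle of level $j$ is divided into nine congruent triangles of level $j+1$, with legs $b=\ell/3^{j+1}$. We use the levels $j=0,\dots,n-1$, for which $b\ge1$. There are $N_j=2N/(9b^2)$ triangles at level $j$.

The subdivision of a triangle $T$ has exactly one interior vertex. Let $h_T$ be the continuous function that equals $b$ at this vertex, vanishes on the boundary of $T$ and outside it, and is linear on each small triangle. Its gradient takes the values $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$ on six of the small triangles and vanishes on the other three. Over $T$, the gradient thus has mean zero and mean square $8/9$. Also,

$$
\gamma^2\equiv\int h_T^2=\frac{b^4}{2},\qquad \int h_T^4=\frac{b^6}{5}\le\gamma^4 .
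$$

Define $G_T=\sum_iv_{ix}(0)\,h_T({\bf x}_i)$. Given the positions, $G_T$ is Gaussian with variance $S=\sum_ih_T({\bf x}_i)^2$. We have $\langle S\rangle=\gamma^2$, and the bound on the conditional density gives $\langle S^2\rangle\le\int h_T^4+\kappa\gamma^4\le3\gamma^4$. Hölder's inequality, $\langle\sqrt S\rangle\ge\langle S\rangle^{3/2}\langle S^2\rangle^{-1/2}$, then yields

$$
\langle G_T^2\rangle=\gamma^2,\qquad \langle|G_T|\rangle\ge\sqrt{\frac{2}{3\pi}}\;\gamma>0.46\,\gamma . \tag{11}
$$

Starting from $f_0=0$, define

$$
f_{j+1}=f_j+\eta\sum_{T\ \rm active}{\rm sgn}(G_T)\,h_T,\qquad f=f_n. \tag{12}
$$

The sum is over triangles of level $j$. On each of them $\nabla f_j$ is constant, and the triangle is called active if $|\nabla f_j|\le1-\sqrt2\,\eta$ there. By construction $|\nabla f|\le1$, and $|f|\le\eta\ell/2\le\ell/10$.

Most triangles are active. Since $\nabla h_T$ has zero mean on $T$, the gradients added at different levels are orthogonal. The spatial mean of $|\nabla f_j|^2$ is therefore at most $n\eta^2=1/25$, whatever the signs. By Chebyshev's inequality, the inactive fraction at any level is at most

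$$
\frac{1/25}{(1-\sqrt2/5)^2}<0.08 .
$$

By the Cauchy–Schwarz inequality and (11), the inactive triangles contribute at most $\sqrt{0.08}\,N_j\gamma$ to $\langle\sum_T|G_T|\rangle$. Now $N_j\gamma=\sqrt2N/9$ at every level. This scale independence is special to two dimensions, and it gives

$$
\langle F(0)\rangle=\eta\sum_{j=0}^{n-1}\Big\langle\sum_{T\ \rm active}|G_T|\Big\rangle
\ge n\eta\,\big(0.46-\sqrt{0.08}\big)\frac{\sqrt2N}{9}\ge\frac{N\sqrt n}{200}. \tag{13}
$$

It remains to choose $\ell$. The conserved total momentum has mean square $2N$, so $E(t)\ge1/N$. The length $\lambda=E(t)^{-1/2}$ is therefore at most $L$, and $\ell=L/\lceil L/\lambda\rceil$ lies between $\lambda/2$ and $\lambda$. If $\ell<3$, the right side of (6) is negative and there is nothing to prove. Otherwise $f_{\max}V\le\sqrt2/10<1/7$, and (10) and (13) give

$$
2Q+2\Pi\ge\frac{\sqrt n}{200}-\frac17 .
$$

Since $n\ge\log_3\lambda-2$, we have $\sqrt n\ge\frac23\sqrt{\ln(1/E)}-\sqrt2$. This proves (6).

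We now turn to the mass bound (7), which expresses the fact that a heavy disk must gather its particles from far away. Let $\nu_i(A)$ be the number of initial centers, including ${\bf x}_i$, within distance $\sqrt{A/\pi}$ of ${\bf x}_i$. Define

$$
W_i=\sup_{A\ge0}\,[\nu_i(A)-2A].
$$

By the bound on the conditional density, the $k$th factorial moment of $\nu_i(A)-1$ is at most $(\kappa A)^k$. Hence $\langle e^{z\nu_i(A)}\rangle\le\exp[z+\kappa A(e^z-1)]$ for $z>0$. Because $\kappa<2$, we can fix $z>0$ so that $\zeta=2z-\kappa(e^z-1)>0$. Rounding $A$ up to an integer lowers $\nu_i(A)-2A$ by at most $2$, and so

$$
\langle e^{zW_i}\rangle\le e^{3z}\sum_{A=0}^\infty e^{-\zeta A}.
$$

By Jensen's inequality $\langle W_i\rangle\le W$, where $W$ depends only on $\alpha$ and stays bounded as $\alpha\to0$.

Take a disk of mass $m$ at time $t$, and let $\rho_{ij}$ be the initial periodic distance between two of its particles. If $j$ is the $k$th closest of them to $i$, counting $i$ itself, then $2\pi\rho_{ij}^2\ge k-W_i$. Summing over $k$ gives $\sum_j\rho_{ij}^2\ge m(m-2W_i)/(4\pi)$. On the other hand, ${\bf x}_i={\bf X}+{\bf w}_i$ modulo the periods, with ${\bf w}_i=\boldsymbol\xi_i-{\bf D}_i$. Thus $\rho_{ij}\le|{\bf w}_i-{\bf w}_j|$. With all sums taken over the disk,

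$$
\sum_i\frac{m-2W_i}{8\pi}\ \le\ \frac1{2m}\sum_{i,j}\rho_{ij}^2\ \le\ \sum_i|{\bf w}_i|^2. \tag{14}
$$

Now sum over disks and average. The rms value of $\boldsymbol\xi_i$ is at most $R\sqrt M$ by (9), and that of ${\bf D}_i$ is at most ${\cal L}$ by Minkowski's inequality. Hence $M-2W\le8\pi(R\sqrt M+{\cal L})^2$, which implies

$$
\big(1-\sqrt{8\alpha}\big)\sqrt M\le\sqrt{2W}+\sqrt{8\pi}\,{\cal L}. \tag{15}
$$

Since $\alpha<1/8$, this proves (7).

To obtain (8), we first bound the contribution of mergers,

$$
Y(t)=\frac1N\Big\langle\sum_{\rm mergers}\mu\sigma|{\bf g}|\Big\rangle .
$$

A merger dissipates the energy $\mu|{\bf g}|^2/2$. It also increases $\sum m^2$ by $2mm'$, which is at least $\mu\sigma^2/R^2$ by (9). For the mergers between times $s$ and $u$, we therefore have $\langle\sum\mu|{\bf g}|^2\rangle\le NV(s)^2$ and $\langle\sum\mu\sigma^2\rangle\le NR^2M(u)$. The Cauchy–Schwarz inequality and (7) give

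$$
Y(u)-Y(s)\le RB\,[1+{\cal L}(u)]\,V(s). \tag{16}
$$

Let $t_k=t/2^k$, and let $K$ be the first index with $t_K\le1$. Because $V\le\sqrt2$, (16) gives $Y(t_K)\le(2+\sqrt2)RB$. For $k<K$ and $t_{k+2}\le s\le t_{k+1}$, we have $s>1/4$ and $V(t_{k+1})\le V(s)$. Also ${\cal L}(t_k)\le4{\cal L}(s)$, since ${\cal L}$ is concave. Applying (16) to the interval from $t_{k+1}$ to $t_k$, averaging over $s$ with weight $ds/s$, and summing over $k$, we find

$$
Y(t)-Y(t_K)\le\frac{RB}{\ln2}\int_{1/4}^t\big[1+4{\cal L}(s)\big]V(s)\,\frac{ds}{s}. \tag{17}
$$

Recall that $\int_0^tV^2ds=2Q$. By the Cauchy–Schwarz inequality, $\int_{1/4}^tV\,ds/s\le2\sqrt{2Q}\le1+2Q$. Hardy's inequality, $\int_0^t({\cal L}/s)^2ds\le4\int_0^tV^2ds$, similarly gives $\int_0^t{\cal L}V\,ds/s\le4Q$. Altogether,

$$
Y(t)\le26RB\,(1+Q). \tag{18}
$$

Finally, we include the bounces. Under the threshold rule, a bounce has $\sigma\le|{\bf g}|\Delta t/\epsilon$, and so

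$$
\sigma|{\bf J}|\le\frac2\epsilon\,\mu|{\bf g}|^2\Delta t\le\frac2\epsilon\,\big(m|{\bf v}|^2+m'|{\bf v}'|^2\big)\Delta t. \tag{19}
$$

Both disks move freely during the time $\Delta t$. For any given particle, the intervals belonging to different bounces are disjoint. Summing (19) therefore gives $\Pi\le Y+4Q/\epsilon$.

Under the random rule, the weight $\mu\sigma|{\bf g}|$ of a collision is fixed before its outcome is drawn, and the outcome is a merger with probability at least $\epsilon$. The mean total weight of all collisions is thus at most $NY/\epsilon$, and $\Pi\le2Y/\epsilon$. In either case (18) implies (8), and the proof of (3) is complete.

The constant in (3) is small, and we have not tried to optimize it, but it never depends on $r$. Under the random rule, the sharper bound $\Pi\le2Y/\epsilon$ allows $c\epsilon$ to be replaced by $[425(2+104RB/\epsilon)]^{-1}$. This tends to $1/850$ as $\alpha\to0$, for any $r$ and $\epsilon$. In the dilute limit the lower bound thus loses all dependence on the dissipation, as was conjectured for the amplitude of the $t^{-1}$ law in [6].

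For aggregation, Eq. (4) rules out the values $1.13$ and $1.08$ [7] as asymptotic exponents. It does not contradict the exponents $1.14$ and $6/5$ as properties of the Boltzmann equation [11], but shows that disks at a fixed volume fraction cannot follow them forever. A heuristic estimate, which plays no part in the proof, suggests why no crossover has been seen. Suppose that $E\sim(t/t_0)^{-\theta}$ with $\theta>1$, where $t_0\sim\alpha^{-1/2}$ is the initial mean free time. Wavelengths longer than ${\cal L}$ should retain their initial energy, of order ${\cal L}^{-2}\sim\alpha\,(t/t_0)^{\theta-2}$. This overtakes $E$ only at $t/t_0\sim\alpha^{-1/(2\theta-2)}$, which is about $10^9$ for $\alpha=0.004$ and $\theta=1.13$.

The merging rules enter only through the bound on $\Pi$. Inequality (6) also holds for disks that never merge, whenever their motion is well defined, as in the model simulated in [6]. There, by (19), the collisions with $|{\bf g}|\Delta t\ge\epsilon\sigma$ contribute at most $4Q/\epsilon$ to $\Pi$. Such a gas could have $\theta>1$ only if, for every $\epsilon>0$, the remaining near-contact collisions made an unbounded contribution. We have not excluded this possibility.

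In conclusion, we have proved that the cooling exponent of dilute inelastic disks is at most one, for every restitution law and for arbitrarily weak merging. This establishes one side of the $t^{-1}$ law directly from the particle dynamics, and shows that the faster decay reported for dilute ballistic aggregation cannot persist. The bound is a statement about time averages, and it grows as $\sqrt{\ln t}$ where an exact $t^{-1}$ law would give $\ln t$. Closing this gap, and proving a matching upper bound on the energy, remain open problems.

---

[1] P. K. Haff, J. Fluid Mech. **134**, 401 (1983).

[2] I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. **70**, 1619 (1993).

[3] S. McNamara and W. R. Young, Phys. Rev. E **50**, R28 (1994); **53**, 5089 (1996).

[4] R. Brito and M. H. Ernst, Europhys. Lett. **43**, 497 (1998).

[5] E. Ben-Naim, S. Y. Chen, G. D. Doolen, and S. Redner, Phys. Rev. Lett. **83**, 4069 (1999).

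[6] X. Nie, E. Ben-Naim, and S. Chen, Phys. Rev. Lett. **89**, 204301 (2002).

[7] S. Paul and S. K. Das, arXiv:1709.01502.

[8] G. F. Carnevale, Y. Pomeau, and W. R. Young, Phys. Rev. Lett. **64**, 2913 (1990).

[9] L. Frachebourg, Phys. Rev. Lett. **82**, 1502 (1999).

[10] E. Trizac and J.-P. Hansen, Phys. Rev. Lett. **74**, 4114 (1995).

[11] E. Trizac and P. L. Krapivsky, Phys. Rev. Lett. **91**, 218302 (2003). The quoted values of $\theta$ follow from the decay laws given there for the density and for the energy per aggregate.

[12] S. N. Pathak, Z. Jabeen, D. Das, and R. Rajesh, Phys. Rev. Lett. **112**, 038001 (2014).

[13] P. G. Saffman, J. Fluid Mech. **27**, 581 (1967).

[14] M. Ajtai, J. Komlós, and G. Tusnády, Combinatorica **4**, 259 (1984). For a recent version of the construction, see M. Huesmann, F. Mattesini, and F. Otto, arXiv:2109.13590.

[15] R. V. Kohn and F. Otto, Commun. Math. Phys. **229**, 375 (2002).

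[16] S. Luding and S. McNamara, Granular Matter **1**, 113 (1998).
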